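\documentclass[12pt, leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{defn}[theo]{Definition}
\newtheorem{notation}[theo]{Notation}
\numberwithin{equation}{section}
\renewcommand{\proofname}{\normalfont\bfseries Proof}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\FF}{\mathbf F}
\newcommand{\m}{\mathfrak m}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{Isometries of even unimodular lattices and Gauss sums}
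\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bayer-Fluckiger's criterion for a semi-simple isometry of a real quadratic space to preserve an even unimodular lattice. The proof uses Gauss sums in place of equivariant Witt groups, and identifies the obstruction with a list of signatures modulo $8$. We also recover her application to dynamical degrees of automorphisms of $K3$ surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Even unimodular lattices of signature $(r,s)$ exist precisely when $8$ divides $r-s$. We fix such a pair and write $r+s=2n$. The following problem goes back to Gross and McMullen \cite{GM}.

\medskip\noindent
{\bf Question.} {\it Which polynomials $F$ are characteristic polynomials of isometries of determinant $1$ of even unimodular lattices of signature $(r,s)$?}

\medskip
Such a polynomial is {\it symmetric}, meaning that its roots, with their multiplicities, are stable under inversion. Let $m(F)$ be the number of roots of absolute value greater than $1$. Two more constraints are found in \cite{GM}:

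\medskip
(C 1) {\it Each of $|F(1)|$, $|F(-1)|$, $(-1)^nF(1)F(-1)$ is a square.}

\smallskip
(C 2) {\it $m(F)\leqslant\min(r,s)$, and $r-m(F)$ is even unless $F(1)F(-1)=0$.}

\medskip\noindent
The second one says that $F$ comes from a semi-simple element of ${\rm SO}_{r,s}(\R)$ (\cite{B15}, Proposition 8.1). Bayer-Fluckiger and Taelman \cite{BT} proved that the two conditions suffice when $F$ is irreducible. For reducible $F$ there is a further obstruction. Bayer-Fluckiger determined it for semi-simple isometries, first without linear factors \cite{B24} and then in general (\cite{B21}, Theorem 2; see also \cite{B22}). The purpose of this note is to give a short proof of her theorem.

\medskip
The following notation is used throughout. Let $t\in{\rm O}_{r,s}(\R)$ be semi-simple, with characteristic polynomial $F\in\Z[X]$ satisfying (C 1). For each sign, write $F=(X\mp1)^{n_\pm}F_\pm$ with $F_\pm(\pm1)\neq0$, let $(r_\pm,s_\pm)$ be the signature of $\Ker(t\mp1)$, and put
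$$D_\pm=(-1)^{s_\pm}|F_\pm(\pm1)|.$$
We assume that $n_+\neq1$ and $n_-\neq1$. This holds for every $t\in{\rm SO}_{r,s}(\R)$, since $n_+$ and $n_-$ are then even.

Let $I$ be the set of monic, irreducible, symmetric factors of $F$ in $\Z[X]$. If $f\in I$ and $p$ is a prime, the monic, irreducible, symmetric factors of $f$ in $\Z_p[X]$ are called {\it active at $p$}, with one exception: $X\mp1$ is not active at $p$ if $n_\pm=2$ and $-D_\pm$ is a square in $\Q_p$. We say that $f,g\in I$ are {\it linked} if, for some $p$, they have factors active at $p$ whose reductions modulo $p$ have a common root. A {\it class} is an equivalence class for the relation on $I$ generated by linking. For a class $C$, let $\tau(C)$ be the sum over $f\in C$ of the indices of the spaces $\Ker f(t)$; the index of a space of signature $(r',s')$ is $r'-s'$. We prove the following in \S\ref{hasse}.

\medskip\noindent
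{\bf Theorem 1.} {\it An even unimodular lattice preserved by $t$ exists if and only if $\tau(C)\equiv0\pmod 8$ for every class $C$.}

\medskip\noindent
{\bf Example.} Take $F=(X^4-X^2+1)(X-1)^4$, as in \cite{B21}. The two irreducible factors are coprime modulo every prime, so they form two classes. In signature $(8,0)$ both have index $4$. Hence $F$ does not occur for the lattice $E_8$.

\medskip
Bayer-Fluckiger states her result in terms of an obstruction group $\Sha_F(D_+,D_-)$, consisting of the maps $I\to\Z/2\Z$ that are constant on classes, modulo the constant maps. She defines a homomorphism $\epsilon_t$ from this group to $\Z/2\Z$ by adding up Hasse--Witt invariants of local solutions. We recall the definition in \S\ref{obstruction}, and evaluate $\epsilon_t$ on the characteristic function $1_C$ of each class.

\medskip\noindent
{\bf Theorem 2.} {\it For every class $C$, the integer $\tau(C)$ is divisible by $4$, and $\epsilon_t(1_C)\equiv\tau(C)/4\pmod 2$. Consequently, the vanishing of $\epsilon_t$ is necessary and sufficient for $t$ to preserve an even unimodular lattice.}

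\medskip
The last assertion is the theorem of \cite{B21}, including the cases $n_\pm=2$. We use the linking relation as amended by Takada (\cite{T22}; \cite{T24}, \S1.2). The amendment is needed for $\epsilon_t$ to be well defined; see Remark \ref{amend}. Takada also extended the theorem to determinant $-1$, including the case $n_\pm=1$, which we do not treat. In \cite{T24} he computes $\epsilon_t$ by comparing $t$ with a suitably constructed isometry of signature $(n,n)$. This is the closest earlier result to the formula in Theorem 2.

\medskip
The proofs in \cite{B21}, \cite{B22} and \cite{T22} rest on the equivariant Witt groups of \cite{BT}, as does the recent work \cite{BMS}. Residues are computed separately at split, inert and ramified places, cases are distinguished according to the valuations of $F_\pm(\pm1)$, and the prime $2$ requires a criterion involving spinor norms.

Here we start from a rational form and attach one sign, a Gauss sum, to each maximal ideal of $\Z[t+t^{-1}]$. The proof then has three steps.

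\begin{itemize}
\item A stable even unimodular lattice exists exactly when all the signs are $+1$ (\S\ref{local}).
\item The product of the signs belonging to a class $C$ is $(-1)^{\tau(C)/4}$, by Milgram's formula (\S\ref{signs}).
\item Any two signs belonging to the same class can be reversed by rescaling planes (\S\ref{hasse}).
\end{itemize}

\noindent
Ramification plays no role. Beyond textbook facts on quadratic forms, we use only the two classical theorems stated in \S\ref{gauss}. The application to $K3$ surfaces is in \S\ref{K3}.

\medskip
Several ideas are borrowed. Choosing the rational form first, and then using maximal stable lattices and their even neighbours, is the strategy of \cite{BT}. The graph of factors comes from \cite{B24}. Decomposition along maximal ideals is used by Stoltzfus \cite{St} in knot theory, and our rescaling is a form of the twisting found in \cite{Mc}. Lemma \ref{wall} combines Wall's form \cite{Wa} with an argument on skew-symmetric pairings that appears in Poonen and Stoll \cite{PS}.

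\section{Gauss sums and Hilbert symbols}\label{gauss}

This section states the classical results that we need. A {\it quadratic space} is a finite dimensional vector space over a field of characteristic $0$ with a non-degenerate symmetric bilinear form $b$. We put $q(x)=b(x,x)/2$. Determinants of spaces are taken modulo squares, and the zero space has determinant $1$. A lattice $L$ over $R=\Z$ or $\Z_p$, with dual $L^\sharp$, is {\it integral} if $L\subset L^\sharp$, {\it unimodular} if $L=L^\sharp$, and {\it even} if $q(L)\subset R$. We write $w_2\in\Z/2\Z$ for the Hasse--Witt invariant over $\Q_p$ or $\R$, and $(\ ,\ )$ for the Hilbert symbol.

Put $e(x)=\exp(2\pi ix)$, and define $e$ on $\Q_p$ through $\Q_p/\Z_p=\Z[1/p]/\Z$. If $U$ is a quadratic space over $\Q_p$, choose an even lattice $L$ in $U$ and set
$$\gamma(U)=[L^\sharp:L]^{-1/2}\sum_{x\in L^\sharp/L}e(q(x)).$$
This is the Weil index of $e\circ q$.

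\begin{theo}\label{weil}
{\rm (i)} The number $\gamma(U)$ has absolute value $1$ and does not depend on $L$. In particular, it is multiplicative on orthogonal sums, and it equals $1$ if $U$ contains an even unimodular lattice, for instance if $U$ is hyperbolic.

{\rm (ii)} If $V$ is a quadratic space over $\Q$ of index $\sigma$, then $\prod_p\gamma(V\otimes\Q_p)=e(\sigma/8)$.

{\rm (iii)} Let $K/\Q_p$ be a finite extension, let $(P,B)$ be a quadratic space of dimension $2$ over $K$, and let $\lambda\in K^\times$. Then
$$\gamma(P,\Tr_{K/\Q_p}\circ\,\lambda B)=(\lambda,-\det P)\,\gamma(P,\Tr_{K/\Q_p}\circ\, B).$$

{\rm (iv)} If $U$ and $U'$ have the same dimension and determinant over $\Q_p$, then $\gamma(U)/\gamma(U')=(-1)^{w_2(U)+w_2(U')}$.
\end{theo}

\begin{proof}
See \cite{We}, nos.~24--30, and \cite{Ra}, Appendix. Part (ii) is Milgram's formula (\cite{MH}, Appendix 4). Parts (iii) and (iv) express the fact that the norm form of the quaternion division algebra over a local field has Weil index $-1$ for every non-trivial additive character (\cite{We}, Proposition 4).
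\end{proof}

\begin{theo}\label{symbols}
Let $K$ be a number field, and let $d\in K^\times$ be a non-square at two distinct finite places $w,w'$. There is $\lambda\in K^\times$ with $(\lambda,d)_v=-1$ for $v=w,w'$, and $(\lambda,d)_v=1$ at all other places, finite or infinite.
\end{theo}

\begin{proof}
See \cite{OM}, 71:19 and 71:19a.
\end{proof}

\section{Isometries of quadratic spaces}\label{isometries}

We collect some linear algebra, for which a reference is \cite{M}. A {\it $t$-space} is a quadratic space $V$ with a semi-simple isometry, always denoted by $t$. Over $\Q$ and $\Q_p$ we require the characteristic polynomial to have integral coefficients. Then $t^{-1}$ is an integral polynomial in $t$, and $V$ contains even lattices that are {\it stable}, that is, preserved by $t$.

Put $V_f=\Ker f(t)$ and $V_\pm=V_{X\mp1}$. The space $V$ is the orthogonal sum of the $V_f$, for $f$ irreducible and symmetric over the ground field, and of hyperbolic spaces $V_g\oplus V_{g^*}$, where $g\neq g^*$ are irreducible with mutually inverse roots. A real $t$-space is determined up to isomorphism by its characteristic polynomial and its {\it Milnor index}, the list of the indices of these $V_f$.

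Suppose that a finite separable extension $K$ of the ground field acts on $V$ by self-adjoint maps. The rule $\Tr(aB(x,y))=b(ax,y)$, for $a\in K$, defines a non-degenerate symmetric $K$-bilinear form $B$ with $b=\Tr\circ B$. A $K$-linear map has the same adjoint for $B$ as for $b$. We shall also use this over finite fields.

If $V_+=V_-=0$, then $b((t-t^{-1})x,y)$ is a non-degenerate alternating form. Its determinant is a square, so in this case
\begin{equation}\label{det}
\dim V\ \text{is even},\qquad \det V=\det(t-t^{-1}).
\end{equation}

\begin{notation}
Let $v_p$ be the $p$-adic valuation. For a $t$-space $U$ over $\Q_p$, put
$$\nu_\pm(U)=v_p(\det U_\pm)+v_p\big(\det(1\mp t\,|\,U_\pm^\perp)\big)\in\Z/2\Z.$$
\end{notation}

These two invariants are additive on orthogonal sums. Applying \eqref{det} to $(U_+\oplus U_-)^\perp$, and noting that $1\mp t=2$ on $U_\mp$, we get
\begin{equation}\label{parity}
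v_p(\det U)\equiv\nu_+(U)+\nu_-(U)+v_p(2)\dim U\pmod 2.
\end{equation}

\section{Even unimodular lattices over $\Z_p$}\label{local}

Let $U$ be a $t$-space over $\Q_p$. In this section we decide when $U$ contains a stable even unimodular lattice. The first lemma deals with evenness. It uses the fact that a finite abelian group with a non-degenerate alternating pairing has square order.

\begin{lemma}\label{wall}
Suppose that $U$ contains a stable unimodular lattice $L$.

{\rm (i)} If $L$ is even, then $\nu_+(U)=\nu_-(U)=0$.

{\rm (ii)} If $\nu_+(U)=0$ and $\gamma(U)=1$, then $U$ contains a stable even unimodular lattice.
\end{lemma}

\begin{proof}
Put $W=U_+^\perp=(1-t)U$, $N=L\cap W$ and $T=N/(1-t)L$. Since $L$ is unimodular and $N$ is primitive, the orthogonal projection of $L$ to $W$ is $N^\sharp$. Hence $(1-t)L=(1-t)N^\sharp$, and
$$|T|=[N^\sharp:(1-t)N^\sharp]\,/\,[N^\sharp:N].$$
As $v_p(\det W)\equiv v_p(\det U_+)\pmod 2$, the order of $T$ is a square if and only if $\nu_+(U)=0$.

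On $W$, the adjoint of $\theta=(1-t)^{-1}$ is $1-\theta$. So $\omega(x,y)=b(\theta x,y)$ satisfies
$$\omega(x,y)+\omega(y,x)=b(x,y),\qquad\omega(x,x)=q(x).$$
Moreover, $\omega(x,N)\subset\Z_p$ if and only if $x\in(1-t)N^\sharp$. Thus $\omega$ induces a non-degenerate skew-symmetric pairing $T\times T\to\Q_p/\Z_p$.

\smallskip
(i) If $L$ is even, this pairing is alternating, so $\nu_+(U)=0$. Replacing $t$ by $-t$ gives $\nu_-(U)=0$.

\smallskip
(ii) We may assume that $L$ is not even, so $p=2$. Then $q$ induces a non-zero homomorphism $L\to\frac12\Z_2/\Z_2$, whose kernel $L_0$ is a stable even lattice. Choose $z\in\frac12L$ with $b(z,x)\equiv q(x)\pmod{\Z_2}$ for all $x\in L$. Then $L_0^\sharp=L\cup(z+L)$, and the values of $q$ on the four elements of $L_0^\sharp/L_0$ are $0,\frac12,q(z),q(z)$. Hence $e(q(z))=\gamma(U)=1$. It follows that $L'=L_0+\Z_2z$ is even. It is unimodular, because it strictly contains $L_0$ and $[L_0^\sharp:L_0]=4$.

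To see that $L'$ is stable, we show that $c=(1-t)z$ lies in $L_0$. The group $L_0^\sharp/L$ has order $2$, so $t$ acts trivially on it, and $c\in N$. In $T$ we have $2c=0$ and
$$\omega(c,y)=b(z,y)=q(y)=\omega(y,y)\qquad\text{for all }y.$$
If $c\notin L_0$, then $\omega(c,c)=\frac12$. In that case $T=\langle c\rangle\oplus c^\perp$, and $\omega$ is non-degenerate and alternating on $c^\perp$. So $|T|$ is twice a square, contrary to $\nu_+(U)=0$.
\end{proof}

Let $\Z[Y]$ act on $U$ by sending $Y$ to $u=t+t^{-1}$. The finite $\Z_p$-algebra $\Z_p[u]$ is a product of local rings, indexed by maximal ideals $\m$ of $\Z[Y]$ containing $p$. Its idempotents are self-adjoint, so they give an orthogonal decomposition into $t$-spaces
$$U=\bigoplus_{\m\ni p}U_\m,$$
almost all of which are zero. Every stable lattice splits accordingly.

\begin{prop}\label{criterion}
Suppose that $\dim U$ is even and $\nu_+(U)=\nu_-(U)=0$.

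{\rm (i)} We have $\gamma(U_\m)=\pm1$ for all $\m\neq(2,Y)$.

{\rm (ii)} The space $U$ contains a stable even unimodular lattice if and only if $\gamma(U_\m)=1$ for all $\m$.
\end{prop}

\begin{proof}
The condition in (ii) is necessary because stable lattices split. For the rest we study each $U_\m$ separately.

Since $(1\mp t)(1\mp t^{-1})=2\mp u$, the map $1\mp t$ is an automorphism of every stable lattice in $U_\m$, unless $\m=(p,Y\mp2)$. So $\nu_\pm(U_\m)=0$ for all $\m$ but one, and then for all $\m$ by additivity. Similarly, if $p=2$, then $\dim U_\m$ is even for $\m\neq(2,Y)$ by \eqref{det}, and hence for all $\m$. By \eqref{parity}, $v_p(\det U_\m)$ is always even.

Let $L$ be maximal among the stable integral lattices in $U_\m$, and put $A=L^\sharp/L$. The order of $A$ is a square. By maximality, no non-zero $\Z[t]$-submodule of $A$ is totally isotropic for the pairing $b:A\times A\to\Q_p/\Z_p$. Every submodule $A'$ therefore satisfies $A'\cap A'^\perp=0$ and is a direct summand. So $A$ is semi-simple, and an element of $\Z[t]$ that acts nilpotently on $A$ acts as zero. In particular, $A$ is a vector space over $k=\Z[Y]/\m$, and the pairing takes values in $p^{-1}\Z_p/\Z_p$, which we identify with $\FF_p$.

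\smallskip
{\it Suppose that $\m=(2,Y)$.} Then $(t-1)^2=t(u-2)$ kills $A$, so $t=1$ on $A$. The map $x\mapsto b(x,x)$ from $A$ to $\FF_2$ is additive. It is injective, since any element of its kernel spans a totally isotropic submodule. As $|A|$ is a square, $A=0$. If $\gamma(U_\m)=1$, Lemma \ref{wall} (ii) now gives a stable even unimodular lattice in $U_\m$.

\smallskip
{\it Suppose that $\m\neq(2,Y)$.} Put $\theta=\frac12$ if $p$ is odd, and $\theta=(1-t)^{-1}$ if $p=2$. Then $\theta$ preserves $L$ and $L^\sharp$, and its adjoint is $1-\theta$. Hence $q(x)=b(\theta x,x)$, and $L$ is even. On $A$, write $b=\Tr_{k/\FF_p}\circ B$ and put $Q(x)=B(\theta x,x)$. This is a quadratic form over $k$ whose trace is $q$. If $y\in k$ is the image of $Y$, then
$$B(x,x)=2Q(x),\qquad B(tx,x)=B(\theta tx,x)+B(\theta t^{-1}x,x)=yQ(x).$$
So if $Q(x)=0$, the submodule $kx+k\,tx$ is totally isotropic, and $x=0$. Thus $Q$ is anisotropic, and $\dim_kA\leqslant2$ because $k$ is finite.

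If $\dim_kA=1$, the isometry $t$ acts as $\pm1$. Then $y=\pm2$, $k=\FF_p$ and $|A|=p$, which is not a square. If $\dim_kA=2$, then $Q$ is the norm form of the quadratic extension of $k$. It takes each non-zero value $|k|+1$ times, whence
$$\gamma(U_\m)=|k|^{-1}\big(1-(|k|+1)\big)=-1.$$
If $A=0$, then $L$ is even and unimodular, and $\gamma(U_\m)=1$. This proves (i) and (ii).
\end{proof}

\section{Rational models and their signs}\label{signs}

We return to the setting of the introduction, and denote the given real $t$-space by $V^\infty$. In this section we relate the Gauss sums of \S\ref{local} to the integers $\tau(C)$.

\begin{defn}
A $t$-space $V$ over $\Q$ or $\Q_p$ is {\it admissible} if its characteristic polynomial is $F$ and $\det V_\pm=D_\pm$ for both signs. A {\it model} is an admissible $t$-space $V$ over $\Q$ such that $V\otimes\R\simeq V^\infty$ as $t$-spaces.
\end{defn}

Up to sign, $\det(1\mp t\,|\,V_\pm^\perp)$ is $F_\pm(\pm1)$. Hence admissible spaces over $\Q_p$ satisfy the hypotheses of Proposition \ref{criterion}.

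\begin{lemma}\label{model}
There exists a model.
\end{lemma}

\begin{proof}
Since $t$ is semi-simple and $F$ is rational, the vector space $V^\infty$ has a $t$-stable $\Q$-structure $V$. The $t$-invariant symmetric bilinear forms are defined by rational linear equations, so the given real form is a limit of rational ones. A close enough rational form is non-degenerate and has the same Milnor index. If $V_\pm\neq0$, replace the form on this summand by one with the same signature and with determinant $D_\pm$. If $V_\pm=0$, then $D_\pm=|F(\pm1)|$ is a square by (C 1).
\end{proof}

Let $h\in\Z_p[X]$ be an active factor, and let $a\in\overline{\FF}_p$ be a root of its reduction. Define $\m(h)$ as the kernel of the map $\Z[Y]\to\overline{\FF}_p$ sending $Y$ to $a+a^{-1}$. The roots of the reduction form a single Galois orbit by Hensel's lemma, and this orbit is stable under inversion. So $\m(h)$ does not depend on $a$, and two factors active at $p$ have a common root modulo $p$ exactly when they have the same ideal.

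\begin{notation}
For $f\in I$, let $\cS_f$ be the set of ideals $\m(h)$, where $h$ runs over the active factors of $f$ at all primes. For a class $C$, put $\cS_C=\bigcup_{f\in C}\cS_f$ and $V_C=\bigoplus_{f\in C}V_f$.
\end{notation}

Thus $f$ and $g$ are linked if and only if $\cS_f$ meets $\cS_g$. In particular, the sets $\cS_C$ are pairwise disjoint.

\begin{lemma}\label{support}
Let $U$ be admissible over $\Q_p$. Then $\gamma(U_\m)=1$ if $\m$ lies in none of the sets $\cS_C$, and for every class $C$ we have
$$\gamma(U_C)=\prod_{\m\in\cS_C,\ \m\ni p}\gamma(U_\m).$$
\end{lemma}

\begin{proof}
Decompose $U$ according to the irreducible factors of $F$ over $\Q_p$, as in \S\ref{isometries}. On each summand $u$ generates a field, so each summand lies in a single $U_\m$. If $h$ is active, then $U_h\subset U_{\m(h)}$, and $U_h\subset U_C$ if and only if $\m(h)\in\cS_C$. Every other summand is of the form $U_g\oplus U_{g^*}$, or is a plane $U_\pm$ of determinant $-1$. These are hyperbolic and contribute $1$ to the Gauss sums.
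\end{proof}

If $V$ is a model and $\m$ is a maximal ideal of $\Z[Y]$ of residue characteristic $p$, we call $\gamma_\m(V)=\gamma((V\otimes\Q_p)_\m)$ the {\it sign} of $V$ at $\m$.

\begin{prop}\label{product}
The signs of a model $V$ are equal to $\pm1$. Almost all of them are $1$, and so are those outside the sets $\cS_C$. For every class $C$,
$$\prod_{\m\in\cS_C}\gamma_\m(V)=e(\tau(C)/8).$$
In particular, $4$ divides $\tau(C)$.
\end{prop}

\begin{proof}
A stable even lattice in $V$ is unimodular at almost all primes, so almost all signs are $1$. By Theorem \ref{weil} (ii), the product of all the signs is $e((r-s)/8)=1$. The signs at $\m\neq(2,Y)$ are $\pm1$ by Proposition \ref{criterion} (i), hence so is the remaining one. The other assertions follow from Lemma \ref{support} and from Theorem \ref{weil} (ii) applied to $V_C$.
\end{proof}

\section{The Hasse principle}\label{hasse}

We now show that the signs within a class can be changed two at a time, and deduce Theorem 1.

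\begin{prop}\label{twist}
Let $V$ be a model, let $C$ be a class, and let $\m,\m'\in\cS_C$ be distinct. There is a model whose signs differ from those of $V$ exactly at $\m$ and $\m'$.
\end{prop}

\begin{proof}
We can join $\m$ to $\m'$ by a chain of ideals in which any two consecutive terms lie in a common $\cS_f$. So we may assume that $\m=\m(h)$ and $\m'=\m(h')$, where $h,h'$ are active factors of the same $f\in I$.

The restriction $y$ of $t+t^{-1}$ to $V_f$ generates a number field $K$. Write $b=\Tr_{K/\Q}\circ B$ on $V_f$. The factors $h,h'$ determine distinct finite places $w,w'$ of $K$, and the completions of $V_f$ at these places are $\Ker h(t)$ and $\Ker h'(t)$. We claim that $V_f$ contains a $t$-stable non-degenerate $K$-plane $P$ such that $d=-\det(P,B)$ is a non-square at $w$ and at $w'$.

If $\deg f>1$, take $P=Kx+K\,tx$ with $B(x,x)\neq0$. Since $2B(tx,x)=yB(x,x)$, we have $d=y^2-4$ modulo squares. As $h$ is symmetric, the field $K_w(t)$ has the automorphism $t\mapsto t^{-1}$ over $K_w$. So $y^2-4=(t-t^{-1})^2$ is not a square in $K_w$, and likewise at $w'$.

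If $f=X\mp1$, then $K=\Q$ and all subspaces of $V_f$ are $t$-stable. When $n_\pm=2$, the plane $P=V_f$ works by the definition of an active factor. When $n_\pm\geqslant3$, the completions of $V_f$ at $w$ and $w'$ contain anisotropic planes. Indeed, such a completion is either anisotropic, or contains the orthogonal sum of a non-degenerate line and a hyperbolic plane, and the latter represents every scalar. By weak approximation, choose two vectors of $V_f$ close to bases of anisotropic planes at both places. They span a suitable $P$, and the claim is proved.

Take $\lambda\in K^\times$ as in Theorem \ref{symbols}. Replace $B$ by $\lambda B$ on $P$, and keep the form on the orthogonal complement of $P$ in $V$. Then $t$ is still an isometry, and the determinants of $V_\pm$ are unchanged. At a real place $v$ of $K$ we have $\lambda>0$ or $d>0$, so the signature of $P\otimes_KK_v$ is unchanged. The Milnor index is therefore the same, and the new space is a model. At a finite place $v$, Theorem \ref{weil} (iii) shows that the Gauss sum of $P\otimes_KK_v$ is multiplied by $(\lambda,d)_v$. This reverses the signs at $\m$ and $\m'$, and no others.
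\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem 1]
Suppose that $t$ preserves an even unimodular lattice $L$, and put $V=L\otimes\Q$. The rational numbers $D_\pm\det V_\pm$ are positive, and have even valuation at every prime by Lemma \ref{wall} (i). So $V$ is a model. Its signs are all $1$ by Proposition \ref{criterion}, and Proposition \ref{product} gives $\tau(C)\equiv0\pmod 8$ for all $C$.

Conversely, assume these congruences, and let $V$ be a model. By Proposition \ref{product}, the signs equal to $-1$ all belong to the sets $\cS_C$, and each $\cS_C$ has a finite, even number of them. Removing them in pairs by Proposition \ref{twist}, we may assume that all the signs are $1$. By Proposition \ref{criterion}, every $V\otimes\Q_p$ then contains a stable even unimodular lattice $L_p$. For almost all $p$ we can take for $L_p$ the completion of one fixed stable lattice in $V$. The lattice
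$$L=\{x\in V\mid x\in L_p\text{ for all }p\}$$
has completions $L_p$, so it is stable, even and unimodular. Since $V\otimes\R\simeq V^\infty$, this proves the theorem.
\end{proof}

\section{The obstruction map}\label{obstruction}

It remains to compare Theorem 1 with the formulation of \cite{B21}. A {\it local solution} at $p$ is an admissible $t$-space over $\Q_p$ containing a stable even unimodular lattice. By \eqref{det} and \eqref{parity}, it has the same determinant as a model, namely $(-1)^s$. By Theorem \ref{weil} (iv), its underlying quadratic space is therefore that of an even unimodular lattice of signature $(r,s)$, as \cite{B21} requires.

\begin{lemma}\label{solutions}
There is a local solution at every prime $p$.
\end{lemma}

\begin{proof}
Let $V$ be a model, and suppose that $\gamma_\m(V)=-1$ for some $\m\ni p$. Then $\m\in\cS_f$ for some $f$. A non-square in a number field is a non-square at infinitely many places (\cite{OM}, 65:15), so $f$ also has an active factor at some prime other than $p$. Hence Proposition \ref{twist} lets us reverse the sign at $\m$ without changing any other sign above $p$. After finitely many steps, $V\otimes\Q_p$ is a local solution by Proposition \ref{criterion}.
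\end{proof}

Choose a local solution $U^p$ at each prime, with $w_2(U^p_f)=0$ for all $f\in I$ and almost all $p$. For example, one can use the completions of a model at almost all primes. Put $U^\infty=V^\infty$. For $c:I\to\Z/2\Z$ constant on classes, the definition of \cite{B21}, \S13, reads
\begin{equation}\label{epsilon}
\epsilon_t(c)=\sum_v\sum_{f\in I}c(f)\big(w_2(U^v_f)+w_2(Q_f\otimes\Q_v)\big).
\end{equation}
Here $v$ runs over the places of $\Q$, and the $Q_f$ are fixed quadratic spaces over $\Q$. By Hilbert reciprocity, the sum does not depend on the choice of the $Q_f$.

\begin{proof}[\normalfont\bfseries Proof of Theorem 2]
We know from Proposition \ref{product} that $4$ divides $\tau(C)$. Let $V$ be a model and take $Q_f=V_f$. The real place then contributes $0$ to \eqref{epsilon}. The spaces $U^p_f$ and $V_f\otimes\Q_p$ have the same dimension. They also have the same determinant, by admissibility if $\deg f=1$ and by \eqref{det} otherwise. Moreover, $\gamma(U^p_C)=1$ by Proposition \ref{criterion} and Lemma \ref{support}. Parts (iv) and (ii) of Theorem \ref{weil} give
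$$(-1)^{\epsilon_t(1_C)}=\prod_p\frac{\gamma(V_C\otimes\Q_p)}{\gamma(U^p_C)}=e(\tau(C)/8)=(-1)^{\tau(C)/4}.$$
In particular, $\epsilon_t$ does not depend on the local solutions. It vanishes on constant maps, because the $\tau(C)$ add up to $r-s$. The $1_C$ generate $\Sha_F(D_+,D_-)$, so $\epsilon_t=0$ if and only if $8$ divides every $\tau(C)$. Now apply Theorem 1.
\end{proof}

\begin{remark}\label{amend}
The maps that are constant on classes are the only ones for which \eqref{epsilon} is independent of the local solutions. Indeed, let $f\neq g$ have factors $h,h'$ active at $p$ with $\m(h)=\m(h')$. Rescale a plane in each of $U^p_h$ and $U^p_{h'}$, as in \S\ref{hasse}, by a local scalar with Hilbert symbol $-1$. No $\gamma(U^p_\m)$ changes, so we get another local solution, and \eqref{epsilon} changes by $c(f)+c(g)$.

The definition printed in \cite{B21}, \S12, joins $f$ to $X-1$ only at primes where $\Q[X]/(f)$ ramifies over the fixed field of $X\mapsto X^{-1}$. This misses some links. Take $g=Y^3-Y^2-6Y-1$, $f=X^3g(X+X^{-1})$ and $F=f\cdot(X-1)^4$. Then $f(1)=-9$ and $f(-1)=1$. The polynomial $g$ has a root $y\in\Z_3$ with $y\equiv20$ and $y^2-4\equiv18\pmod{27}$. So $f$ is linked to $X-1$ through an inert place above $3$, although it is unramified at $3$.
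\end{remark}

The local statement of \cite{B21}, Theorem 1 (a), also follows.

\begin{coro}
Let $F\in\Z[X]$ be any monic symmetric polynomial of degree $2n$ with $F(0)=1$. Then {\rm (C 1)} is equivalent to $F$ being, for each $p$, the characteristic polynomial of a semi-simple isometry of an even unimodular $\Z_p$-lattice.
\end{coro}

\begin{proof}
If $F(1)F(-1)\neq0$, its sign is $(-1)^{m(F)}$. So (C 1) implies (C 2) for the signature $(n,n)$, and Lemma \ref{solutions} provides the lattices. Conversely, if the lattices exist, then $|F(\pm1)|$ are squares by Lemma \ref{wall} (i). If $(-1)^nF(1)F(-1)$ is non-zero, then by \eqref{det} it is, modulo squares, the discriminant of an even unimodular $\Z_2$-lattice. Such a discriminant is congruent to $1$ modulo $4$, so it is not minus a square.
\end{proof}

\section{Automorphisms of $K3$ surfaces}\label{K3}

We end by deducing the main application of \cite{B21}. A {\it Salem number} is a real algebraic integer $\alpha>1$ whose other conjugates are $\alpha^{-1}$ and numbers of absolute value $1$. The {\it dynamical degree} of an automorphism of a complex $K3$ surface is its spectral radius on $H^2$.

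We use three standard facts (\cite{H}, Chapters 7 and 8). Let $\Lambda$ be even and unimodular of signature $(3,19)$. Every $\eta\in\Lambda\otimes\mathbf C$ with $b(\eta,\eta)=0$ and $b(\eta,\overline\eta)>0$ spans $H^{2,0}$ for a $K3$ surface whose second cohomology lattice is $\Lambda$. A Hodge isometry preserving the positive cone can be made to preserve the K\"ahler cone by composing it with reflections in $(-2)$-classes of the N\'eron--Severi lattice. A Hodge isometry preserving the K\"ahler cone is induced by an automorphism.

\begin{coro}
Let $\alpha$ be a Salem number of degree $d\in\{4,6,8,12,14,16\}$, and let $\delta$ be a conjugate of $\alpha$ with $|\delta|=1$. Some non-projective $K3$ surface has an automorphism of dynamical degree $\alpha$ that acts on $H^{2,0}$ by $\delta$.
\end{coro}

\begin{proof}
Let $S$ be the minimal polynomial of $\alpha$, and put
$$F=S(X)(X-1)^{19-d}(X+1)^3.$$
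Condition (C 1) holds since $F(\pm1)=0$. Choose a semi-simple $t\in{\rm O}_{3,19}(\R)$ with characteristic polynomial $F$ for which the plane belonging to $\delta^{\pm1}$ is positive definite. The plane belonging to $\alpha^{\pm1}$ is hyperbolic, and the complement of these two planes is negative definite. Thus $\Ker S(t)$ has index $6-d$.

The factors $X-1$ and $X+1$ are linked at $2$. So either $I$ is a single class, of index $-16$, or the classes are $\{S\}$ and $\{X-1,X+1\}$. In the second case $4$ divides $6-d$ by Proposition \ref{product}, so $d$ is $6$ or $14$, and both indices are divisible by $8$. In either case, $t$ preserves an even unimodular lattice $\Lambda$ by Theorem 1.

Let $\eta$ be an eigenvector of $t$ for $\delta$, and take a corresponding $K3$ surface. Since $S$ is irreducible, the N\'eron--Severi lattice is the orthogonal complement of $\Ker S(t)$ in $\Lambda$. It is negative definite, so the surface is not projective. The Hodge isometry $t$ preserves the positive cone, as it has a real isotropic eigenvector of type $(1,1)$ with eigenvalue $\alpha>0$. Composing $t$ with reflections, we obtain an isometry induced by an automorphism. It agrees with $t$ on $\Ker S(t)$ and has finite order on the N\'eron--Severi lattice, so the automorphism has the required properties.
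\end{proof}

\end{document}
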